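# Explicit Stability Thresholds in Redundancy Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ parallel FCFS servers where every job is replicated to $d$ servers chosen uniformly at random and departs when its first replica finishes. For identical replicas with an arbitrary job size distribution, we prove that the maximum stable load lies between the expected numbers of random $d$-sets needed to cover $d$ and $\min\{2d-1,N\}$ given servers. These bounds always differ by a factor below $1.4$, and their ratio tends to one as $d\to\infty$, uniformly in $N$. The previous bounds left a gap of order $d$. For exchangeable service times we give explicit sufficient stability conditions. When slowdowns are bounded away from zero, the threshold for $1\ll d\ll N$ is asymptotic to an explicit multiple of $N\ln d/d$. Finally, for arbitrary slowdowns we find the exact threshold per server in a heavy-tailed many-server limit. It decreases in $d$ for New-Better-than-Used (NBU) slowdowns and increases for New-Worse-than-Used (NWU) slowdowns.

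*Keywords:* Parallel-server system, redundancy, stability, cover time, heavy tails

## 1. Introduction

Under redundancy-$d$ scheduling with cancel-on-completion (c.o.c.), a job joins the queues of $d$ out of $N$ servers, and all its replicas are removed once one of them finishes. The capacity that a job consumes depends on how far apart its replicas start, and hence on the state of the system. For this reason the largest sustainable arrival rate $\lambda^*$ under FCFS is known only in special cases; see the survey [2].

*Gardner et al.* [5] show that $\lambda^*$ does not depend on $d$ for i.i.d. exponential replicas. Scaled Bernoulli replicas are treated asymptotically in [12]. *Gardner et al.* [4] propose the S&X model, where the replicas share an intrinsic size $X$ and experience independent slowdowns. Their simulations show that too many replicas cause instability.

*Anton et al.* [1] consider identical replicas with exponential sizes. They identify $\lambda^*\mathbb E[X]$ as the mean number of jobs in service in a saturated system, and show that it lies between $\lceil N/d\rceil$ and $N-d+1$. Closed forms are available for $d\in\{1,N-1,N\}$. *Hellemans and Van Houdt* [6] give a numerical method for the many-server limit.

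For general service times, *Mendelson* [9] proves an explicit sufficient condition in discrete time, which for identical replicas reads $\lambda\mathbb E[X]<N/d$. *Stolyar* [13] characterizes the threshold implicitly. If the servers are instead partitioned into pools of size $d$, all replicas start together and the threshold is explicit [8, 10].

*Raaijmakers and Borst* [11] compare degrees of replication. They show that $d=1$ is optimal for NBU speed variations with known job types, and that $d=N$ outperforms $d=1$ for NWU speed variations with unknown types. They conjecture monotonicity in $d$ in the first setting, and optimality of $d=N$ for identical servers in the second. The obstacle they identify is that the load cannot be computed when $1<d<N$.

In this paper we determine the threshold in that range, up to small explicit factors in finite systems and exactly in two limiting regimes. Let $c(n)$ be the expected number of independent uniform $d$-sets of servers needed to cover $n$ given servers, and let $H_n=\sum_{i\le n}1/i$. Our main result (Theorem 2) is that for identical replicas, all $N$ and $d$, and every job size distribution with finite mean,
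$$c(d)\le\lambda^*\,\mathbb E[X]\le c(\min\{2d-1,N\}).$$
For large $N$ the two sides are approximately $NH_d/d$ and $NH_{2d-1}/d$. Thus the threshold is nearly insensitive to the job size distribution, and random assignment gains a factor of about $\ln d$ over disjoint pools.

The method also handles random speed variations. It gives the exact large-$d$ asymptotics when service times have a positive floor (Theorem 3). For speed variations with increasing failure rate and $d\le N/2$, it gives bounds within a factor $O(\ln\ln d)$ (Theorem 4). For arbitrary speed variations it gives an exact formula in a heavy-tailed many-server limit (Theorem 5). This formula is the best possible upper bound for identical replicas (Theorem 6), and it is monotone in $d$ in the directions anticipated in [11] (Theorem 7).

All proofs use weighted sums of the ordered workloads. Such test functions are standard. The new ingredient is a choice of weights for which the drift is almost independent of the starting times of the replicas.

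Section 2 sets up the model and a drift formula. Section 3 gives the general lower bound. Sections 4, 5 and 6 treat identical replicas, increasing failure rates and heavy tails, respectively. Section 7 lists open questions.

## 2. Model description and preliminary results

Jobs arrive according to a Poisson process of rate $\lambda$. Each job is assigned to a uniformly random $d$-subset $I$ of $[N]=\{1,\dots,N\}$, and every server works in FCFS order. The service times $B_1,\dots,B_d$ of the replicas are exchangeable and independent of $I$. Different jobs are i.i.d. Put
$$m_j=\mathbb E[\min\{B_1,\dots,B_j\}],\qquad G(j)=jm_j,\qquad G(0)=0,$$
and assume $0<m_d\le m_1<\infty$. As in [8, 11], $G(j)$ is the work consumed by $j$ replicas that start together. The model contains that of [11] when the server speeds are exchangeable and the assignment is uniform.

We speak of *identical replicas* if $B_i=X$ for all $i$. We speak of *IFR speed variations* if $B_i=XY_i$, where the $Y_i$ are i.i.d., independent of $X$, and have a log-concave survival function $\bar F$ with $\bar F(0)=1$. This includes identical replicas, and $X$ is arbitrary.

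Write $p=d/N$ and $\beta=-\ln(1-p)$, with $1/\beta=0$ if $d=N$. Let $I_1,I_2,\dots$ be independent copies of $I$, called draws, and let $\tau_i=\min\{t:i\in I_t\}$. By inclusion–exclusion,
$$c(n)=\mathbb E\Big[\max_{i\le n}\tau_i\Big]=\sum_{k=1}^n\frac{(-1)^{k+1}\binom nk}{1-\binom{N-k}{d}\big/\binom Nd}.$$

### 2.1. Preliminaries

Index the service times of a job by its servers. A job that finds the workload vector $w$ finishes after time
$$C=\min_{i\in I}(w_i+B_i).$$
It replaces $w_i$ by $\max\{w_i,C\}$ for $i\in I$. This map $w\mapsto Tw$ is monotone in $w$ and in the service times, and it commutes with adding a constant to all coordinates. Hence it is nonexpansive in the supremum norm. It raises every coordinate, and every order statistic, by at most $\max_iB_i$.

Let $W(t)$ be the result of applying $t$ independent jobs to the zero vector, with order statistics $W_{(1)}(t)\le\dots\le W_{(N)}(t)$. The next lemma is a form of the saturation rule [3]; see also [13].

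**Lemma 1.** *There is a $\gamma\in[m_d/N,\infty)$ such that $\mathbb E[W_{(i)}(t)]/t\to\gamma$ for all $i$. Put $\lambda^*=1/\gamma$. The workload process is positive recurrent if $\lambda<\lambda^*$, and the largest workload tends to infinity if $\lambda>\lambda^*$.*

*Proof.* By the subadditive ergodic theorem, $W_{(N)}(t)/t$ converges to a constant $\gamma$, almost surely and in mean. Every job adds at least $\min_iB_i$ to the total workload, so $\gamma\ge m_d/N$.

Capping all service times at $b$ changes each coordinate of $W(t)$ by at most $t\,\mathbb E[(\max_iB_i-b)^+]$ in mean. After capping, resampling one job changes a coordinate by at most $b$, so its variance is at most $tb^2$ by the Efron–Stein inequality. Hence $\mathbb E|W_i(t)-\mathbb E W_i(t)|=o(t)$. The coordinates have equal means by symmetry, so all order statistics grow at rate $\gamma$.

In the queue, the workloads after the $t$-th arrival are at least $W(t)$ minus the time of that arrival. This proves instability for $\lambda\gamma>1$.

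If $\lambda\gamma<1$, choose $t$ with $\mathbb E[W_{(N)}(t)]<t/\lambda$, and postpone each group of $t$ consecutive jobs until its last member arrives. By monotonicity, the largest workload at these epochs is bounded by the workload of a stable $GI/GI/1$ queue with service times distributed as $W_{(N)}(t)$. From a bounded set of states, the system empties before the next arrival with probability bounded away from zero. Positive recurrence follows. ∎

Given a state $w$, label the servers so that $w_1\le\dots\le w_N$, and put $w_{N+1}=\infty$. Define
$$K_n=|I\cap[n]|,\qquad r=\min I,\qquad \pi_n=\mathbb P(r=n)=\binom{N-n}{d-1}\Big/\binom Nd.$$

**Property 1.** *Given $K_n=k$, the set $I\cap[n]$ is a uniform $k$-subset of $[n]$. For $n<N$ it is conditionally independent of the event $\{n+1\in I\}$, which has probability*
$$\theta_n(k)=\frac{d-k}{N-n}.$$
*If a set function $\rho(A)$ is nonincreasing under inclusion, then its average $\rho(k)$ over the $k$-subsets of $[n]$ is nonincreasing in $k$.*

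We also use Chebyshev's association inequality: two nonincreasing functions of the same random variable have nonnegative covariance.

For weights $\phi_1,\dots,\phi_N\ge0$, define
$$f(n)=\sum_{i\le n}\phi_i,\qquad V(w)=\sum_i\phi_iw_{(i)},\qquad D(w)=\mathbb E[V(Tw)]-V(w).$$

**Proposition 1.** *Let $u_n=f(n)-f(n-K_n)$. Then*
$$D(w)=\sum_{n=1}^N\int_{w_n}^{w_{n+1}}\mathbb E\big[u_n\mathbf 1\{C>s\}\big]\,ds,\tag{1}$$
*and*
$$\frac{f(N)}{\lambda^*}=\lim_{t\to\infty}\frac1t\sum_{s=0}^{t-1}\mathbb E[D(W(s))].\tag{2}$$
*In particular, $\inf_wD(w)\le f(N)/\lambda^*\le\sup_wD(w)$.*

*Proof.* Let $s\in[w_n,w_{n+1})$. The number of workloads not exceeding $s$ drops from $n$ to $n-K_n$ if $C>s$, and is unchanged otherwise. So the $i$-th order statistic crosses level $s$ exactly when $C>s$ and $n-K_n<i\le n$. Summing the weights and integrating gives (1). The average in (2) equals $\mathbb E[V(W(t))]/t$, so (2) follows from Lemma 1. ∎

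## 3. Cover times guarantee stability for all service times

For $j\le d$, let $L_j$ be the expected sum of the $j$ largest values among $\tau_1,\dots,\tau_d$. Thus $L_1=c(d)$ and $L_d=N$.

**Theorem 1.** *For exchangeable service times and every $j\le d$,*
$$\lambda^*\ge\frac{L_j}{m_1+\dots+m_j},\qquad\text{and}\qquad L_j\ge\frac{j\,(1+H_d-H_j)}{\beta}.$$
*For IFR speed variations, $\lambda^*\ge L_j/(jm_j)$.*

*Proof.* The idea is to view each level $s$ as a resource, held by the servers whose workload is at most $s$. We value it by the service it would deliver if every job that meets these servers used it. The jobs that really use it are those not yet finished at time $s$, and they tend to occupy fewer of its servers.

Let $F_t=I_t\setminus(I_1\cup\dots\cup I_{t-1})$, and take
$$f(n)=\sum_{t\ge1}\mathbb E\big[\min\{j,|F_t\cap[n]|\}\big].$$
By symmetry, $\phi_{n+1}=\mathbb P(|F_{\tau_N}\cap[n]|<j)$ for $n<N$. So the weights are nonincreasing and $f$ is concave. Also, $|F_{t+1}|$ is distributed as $Z_t=\#\{i\le d:\tau_i>t\}$, which gives
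$$f(N)=\sum_{t\ge0}\mathbb E[\min\{j,Z_t\}]=L_j.$$

Fix $n$ and put
$$a(k)=f(n)-f(n-k)-\min\{j,k\},\qquad 0\le k\le\min\{n,d\}.$$
Conditioning on $I_1$ in the definition of $f$ shows that $\mathbb E[a(K_n)]=0$. The function $a$ is convex with $a(0)=0$. Hence there is a $k_0$ such that $a(k)\le0$ for $k\le k_0$ and $a(k)>0$ for $k>k_0$.

Let $s\in[w_n,w_{n+1})$. Given $I\cap[n]=A$, the event $\{C>s\}$ has probability
$$\rho(A)=\mathbb P(B_i>s-w_i\text{ for all }i\in A),$$
which is nonincreasing in $A$. By Property 1,
$$\mathbb E\big[a(K_n)\mathbf 1\{C>s\}\big]=\mathbb E[a(K_n)\rho(K_n)]\le\rho(k_0)\,\mathbb E[a(K_n)]=0.$$
We may therefore replace $u_n$ by $\min\{j,K_n\}$ in (1) to get an upper bound. If $b_1\le\dots\le b_d$ are the workloads of the servers in $I$, the result is
$$D(w)\le\mathbb E\Big[\sum_{l=1}^j(C-b_l)^+\Big].\tag{3}$$

As observed in [9], $(C-b_l)^+$ is at most the smallest service time among the first $l$ replicas. So $D(w)\le m_1+\dots+m_j$, and Proposition 1 gives the first bound.

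For IFR speed variations, condition on $I$ and $X$, and scale so that $X=1$. Following the computation of the aggregate service time in [11], put $h(s)=\sum_{l\le j}(s-b_l)^+$. For $s\ge b_1$, log-concavity gives
$$\mathbb P(h(C)>h(s))=\mathbb P(C>s)\le\prod_{l\le j}\bar F\big((s-b_l)^+\big)\le\bar F\big(h(s)/j\big)^j.$$
Integrating with respect to $h(s)$ bounds (3) by $jm_j$.

It remains to estimate $L_j$. Given $Z_t=z$, the variable $Z_{t+1}$ is hypergeometric: it counts the successes in $z$ samples without replacement from a population with success fraction $1-p$. By [7, Theorem 4], it is smaller than $\mathrm{Bin}(z,1-p)$ in convex order. For convex $\psi$, the function $z\mapsto\mathbb E[\psi(\mathrm{Bin}(z,1-p))]$ is convex. By induction, $Z_t$ is smaller than $\mathrm{Bin}(d,e^{-\beta t})$ in convex order. Therefore
$$L_j\ge\int_0^\infty\mathbb E\big[\min\{j,\mathrm{Bin}(d,e^{-\beta t})\}\big]\,dt=\frac1\beta\sum_{l=1}^j(H_d-H_{l-1})=\frac{j(1+H_d-H_j)}\beta,$$
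since the integral is the expected sum of the $j$ largest of $d$ independent exponentials with rate $\beta$. ∎

**Remark 1.** For $j=d$, the first bound is the large-$N$ form of the condition in [9]. The logarithmic gain comes from small $j$. The IFR bound with $j=d$ recovers the threshold of [5] for exponential replicas.

## 4. Stability is nearly insensitive for identical replicas

In this section we show that the case $j=1$ of Theorem 1 is nearly sharp for identical replicas. Put $d^*=\min\{2d-1,N\}$.

**Theorem 2.** *For identical replicas, all $1\le d\le N$ and every job size distribution with finite positive mean,*
$$\frac{H_d}{\beta}\le c(d)\le\lambda^*\,\mathbb E[X]\le c(d^*)\le\frac NdH_{2d-1}.\tag{4}$$
*Moreover, $c(d^*)/c(d)<\min\{1.4,\ 1+1/H_d\}$.*

*Proof.* The lower bounds are Theorem 1 with $j=1$. For the upper bound, we choose weights under which a job contributes on average at least $\phi_r$ per unit of size. We then compare the resulting bound with a cover time.

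*Step 1: the weights.* For $0\le n<N$ let
$$\phi_{n+1}=\mathbb P\big(N\notin I_{\tau_1}\cup\dots\cup I_{\tau_n}\big).$$
Then $\phi_1=1$ and the weights are nonincreasing. Conditioning on the first draw that meets $[n]$ gives, for $n\ge1$,
$$\phi_{n+1}=\mathbb E\big[(1-\theta_n(K_n))\,\phi_{n+1-K_n}\mid K_n\ge1\big].\tag{5}$$

*Step 2: the drift.* Here $C=w_r+X$. Summation by parts in (1), with $u_0=0$, gives
$$D(w)=\sum_{n=0}^{N-1}\mathbb E\big[(u_{n+1}-u_n)(C-w_{n+1})^+\big],$$
where
$$u_{n+1}-u_n=\phi_{n+1}-\mathbf 1\{n+1\notin I\}\,\phi_{n+1-K_n}.$$
On $\{K_n=0\}$ this difference equals $\phi_{n+1}\mathbf 1\{r=n+1\}$. That event therefore contributes $\pi_{n+1}\phi_{n+1}\mathbb E[X]$ to the $n$-th term.

By Property 1, the event $\{K_n\ge1\}$ contributes $\mathbb E[a(K_n)\rho(K_n);K_n\ge1]$, where now
$$a(k)=\phi_{n+1}-(1-\theta_n(k))\phi_{n+1-k},\qquad\rho(A)=\mathbb E\big[(w_{\min A}+X-w_{n+1})^+\big].$$
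Both $a(k)$ and $\rho(k)$ are nonincreasing, and $\mathbb E[a(K_n)\mid K_n\ge1]=0$ by (5). By Chebyshev's inequality this contribution is nonnegative.

With $R_n=\sum_{i\le n}\pi_i\phi_i$, we have shown that $D(w)\ge R_N\mathbb E[X]$. Hence
$$\lambda^*\,\mathbb E[X]\le f(N)/R_N.$$
The same computation without the factor $(C-w_{n+1})^+$ shows that $\mathbb E[u_n]=R_n$.

*Step 3: comparison with a cover time.* Let $M_t$ be the number of servers in $[N]$ not covered by the first $t$ draws. Then
$$f(N)=\sum_{t\ge0}\mathbb E[f(M_t)-f(M_{t+1})]=\sum_{t\ge0}\mathbb E[R_{M_t}].$$
Let $r^*$ be the minimum of an independent uniform $d^*$-subset of $[N]$, with distribution $\pi^*$. We claim that
$$R_n/R_N\le\mathbb P(r^*\le n)\quad\text{for all }n.\tag{6}$$

This is trivial if $d^*=N$. Otherwise let $1\le n\le N-d^*$ and $\theta=(d-1)/(N-n)$. Then $\pi_{n+1}=(1-\theta)\pi_n$ and $\pi^*_{n+1}=(1-2\theta)\pi^*_n$, while (5) gives $\phi_{n+1}\ge(1-\theta)\phi_n$. Since $(1-\theta)^2\ge1-2\theta$, the ratio $\pi_n\phi_n/\pi_n^*$ is nondecreasing on the support of $r^*$. So the distribution $(\pi_n\phi_n/R_N)_n$ stochastically dominates $\pi^*$, which is (6).

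By symmetry, $\mathbb P(r^*\le M_t)$ is the probability that $d^*$ given servers are not all covered after $t$ draws. Summing over $t$ yields $f(N)/R_N\le c(d^*)$.

*Step 4: the ratio.* By symmetry and memorylessness,
$$c(n)-c(n-1)=\frac1p\,\mathbb P\Big(\tau_n>\max_{i<n}\tau_i\Big)\le\frac1{np}.$$
This gives the last inequality in (4). The ratio equals one if $d\in\{1,N\}$. Otherwise
$$\frac{c(d^*)}{c(d)}-1\le\frac\beta p\cdot\frac{H_{d^*}-H_d}{H_d}\le\frac{\beta\min\{\ln2,\ln(1/p)\}}{pH_d}\le\frac{2\ln^22}{H_d}.\tag{7}$$
The last step uses $\beta/p\le2\ln2$ for $p\le1/2$, and $\ln p\,\ln(1-p)\le\ln^22$ for $p\ge1/2$.

The right side of (7) is below $1/H_d$, and below $0.4$ for $d\ge6$. The second expression in (7) decreases in $N$ for $N\ge2d-1$. This leaves the ten pairs with $2\le d\le5$ and $d<N\le2d-1$. Among these its largest value, attained at $(N,d)=(5,3)$, is below $0.38$. ∎

**Example 1.** For $N=9$ and $d=2,3,4$, the intervals $[c(d),c(d^*)]$ are approximately $[6.60,8.01]$, $[5.17,6.36]$ and $[4.19,5.12]$. The simulated values for exponential sizes in [1] are $7.03$, $5.47$ and $4.39$. For $d=100$ and $N\to\infty$, the maximum load per server lies between $0.051$ and $0.059$. The earlier bounds place it between $0.01$ and $1$.

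### 4.1. The same law holds for many non-identical replicas

**Theorem 3.** *Let $B_1,B_2,\dots$ be an infinite exchangeable sequence with $m_1<\infty$ and $m_\infty=\lim_jm_j>0$. As $d\to\infty$, uniformly in $N\ge2d$,*
$$\lambda^*\sim\frac{\ln d}{m_\infty\ln\frac N{N-d}}.$$
*In particular, $\lambda^*\sim N\ln d/(d\,m_\infty)$ if also $d/N\to0$.*

*Proof.* Replacing all service times of a job by their minimum can only increase $\lambda^*$. So $\lambda^*\le c(d^*)/m_d$ by Theorem 2. A union bound gives
$$c(d^*)\le\sum_{t\ge0}\min\{1,2de^{-\beta t}\}\le1+\frac{1+\ln 2d}\beta.$$
Since $\beta\le\ln2$, we get $\limsup\beta\lambda^*/\ln d\le1/m_\infty$.

For fixed $j$, Theorem 1 gives $\liminf\beta\lambda^*/\ln d\ge j/(m_1+\dots+m_j)$. Now let $j\to\infty$. ∎

In the S&X model, $m_\infty$ is $\mathbb E[X]$ times the essential infimum of the slowdown. When that infimum is positive, Theorem 3 gives the exact rate of the loss of stability observed in [4].

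## 5. Expected minima govern stability for IFR speed variations

In this section we derive an upper bound that needs no positive floor. Let $I'$ be a uniform $(d-1)$-subset of $[N-1]$, and put $J_n=1+|I'\cap[n-1]|$. Then $J_n$ is distributed as $K_n$ given $n\in I$. Consequently
$$\mathbb P(J_n=k)=\frac{k\,\mathbb P(K_n=k)}{np},\qquad\sum_{n=1}^N\mathbb P(J_n=k)=\frac Nd\quad(1\le k\le d).\tag{8}$$
Given $J_n=k$, we have $J_{n+1}=k+1$ with probability $\theta_n(k)$, and $J_{n+1}=k$ otherwise. Define
$$\delta(k)=\frac{G(k+1)}{G(k)}-1,\qquad\eta_n=\mathbb E[\theta_n(J_n)\delta(J_n)]=\mathbb E\Big[\frac{G(J_{n+1})}{G(J_n)}\Big]-1.$$

For IFR speed variations, $Y_1$ is distributed as $q(E)$, where $E$ is a unit exponential and $q$ is the concave generalized inverse of $-\ln\bar F$. Hence $G(k)=\mathbb E[X]\,\mathbb E[k\,q(E/k)]$ is concave and nonnegative on $(0,\infty)$, and therefore nondecreasing. It follows that $\delta$ is nonnegative and nonincreasing.

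**Proposition 2.** *Assume IFR speed variations. If the weights are positive and $\phi_{n+1}\le\phi_n\le(1+\eta_n)\phi_{n+1}$ for all $n<N$, then*
$$\lambda^*\le\frac{f(N)}{m_1\,\mathbb E[\phi_r]}.$$

*Proof.* We show that $D(w)\ge m_1\mathbb E[\phi_r]$. By conditioning and scaling, we may take $X=1$. Let $C_n=\min_{i\in I\cap[n]}(w_i+Y_i)$ and, with $0\cdot\infty=0$,
$$P_n=\mathbb E[K_n(C_n-w_n)^+],\qquad Q_n=\mathbb E[K_n(C_n-w_{n+1})^+],\qquad Q_N=0.$$
Since $u_n\ge\phi_nK_n$, formula (1) gives $D(w)\ge\sum_n\phi_n(P_n-Q_n)$.

Fix $n<N$. For a nonempty $A\subseteq[n]$, define
$$\Pi_A(t)=\prod_{i\in A}\bar F(t+w_{n+1}-w_i),\qquad\rho(A)=\int_0^\infty\Pi_A(t)\,dt,\qquad\rho^+(A)=\int_0^\infty\bar F(t)\Pi_A(t)\,dt.$$
Given $I\cap[n]=A$, the mean of $(C_{n+1}-w_{n+1})^+$ is $\rho^+(A)$ if $n+1\in I$, and $\rho(A)$ otherwise.

Let $k=|A|$. By log-concavity, $\Pi_A/\bar F^k$ is nonincreasing where $\bar F>0$. Chebyshev's inequality for the density $\bar F^k/m_k$ then gives $\rho^+(A)\ge\rho(A)\,m_{k+1}/m_k$. Therefore
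$$P_{n+1}\ge\pi_{n+1}m_1+\mathbb E\big[K_n\rho(K_n)\big(1+\theta_n(K_n)\delta(K_n)\big);K_n\ge1\big].$$

Both $\rho(k)$ and $\theta_n(k)\delta(k)$ are nonincreasing, and $Q_n=\mathbb E[K_n\rho(K_n);K_n\ge1]$. By (8) and Chebyshev's inequality for $J_n$,
$$P_{n+1}\ge\pi_{n+1}m_1+(1+\eta_n)Q_n.$$
Thus $\phi_{n+1}P_{n+1}\ge m_1\pi_{n+1}\phi_{n+1}+\phi_nQ_n$. Summing over $n$ and using $P_1=\pi_1m_1$ completes the proof. ∎

**Theorem 4.** *For IFR speed variations, all $1\le d\le N$ and every job size distribution,*
$$\frac1\beta\max_{j\le d}\frac{1+H_d-H_j}{m_j}\le\lambda^*\le\frac{2N}d\sum_{j=1}^d\frac1{jm_j}.$$
*For $N\ge2d$, the two sides differ by a factor of at most $6\ln(1+H_d)$.*

*Proof.* The lower bound is Theorem 1. For the upper bound we may assume $N\ge2$. Take $\phi_n=\exp(-\mathbb E[\ln G(J_n)])$. These weights satisfy the assumptions of Proposition 2 by Jensen's inequality. By Jensen's inequality and (8),
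$$f(N)\le\sum_n\mathbb E[1/G(J_n)]=\frac Nd\sum_{j\le d}\frac1{G(j)}.$$
Since $G(k)\le km_1$, we have $m_1\phi_n\ge1/\mathbb E[J_n]$, where $\mathbb E[J_n]=1+(d-1)(n-1)/(N-1)$. As $\mathbb E[r]-1=(N-d)/(d+1)$, one more application of Jensen's inequality gives $m_1\mathbb E[\phi_r]\ge1/2$.

For the ratio, put $y_j=1+H_d-H_j$. Then $y_{j-1}\le2y_j$, so
$$\sum_{j\le d}\frac1{jy_j}\le2\sum_{j\le d}\frac{y_{j-1}-y_j}{y_{j-1}}\le2\ln(1+H_d).$$
Combine this with $\beta/p\le2\ln2$. ∎

## 6. Heavy-tailed job sizes give an exact threshold

In this section $B_i=XY_i$, where $(Y_1,\dots,Y_d)$ is any fixed exchangeable vector independent of $X$. We normalize $\mathbb E[X]=1$, so that $m_j$ and $G$ do not depend on the law of $X$. The quantity
$$\omega(X)=\sup_{t>0}\mathbb E[X;\,t\le X\le2t]$$
is the largest share of the load carried by jobs of comparable size. For Pareto sizes with tail index $\alpha>1$ we have $\omega(X)=1-2^{1-\alpha}$, which vanishes as $\alpha\downarrow1$.

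For $x\in(0,1]$, define
$$\Gamma(x)=\mathbb E[G(\mathrm{Bin}(d,x))],\qquad R(x)=\exp\Big(-\int_x^1\frac{m_1d(1-t)^{d-1}}{\Gamma(t)}\,dt\Big),$$
and
$$\varphi=\frac R\Gamma,\qquad\kappa_d=\int_0^1\varphi(x)\,dx.$$
Then
$$\frac{\varphi'(x)}{\varphi(x)}=\frac{m_1d(1-x)^{d-1}-\Gamma'(x)}{\Gamma(x)}.\tag{9}$$
The numerator is a polynomial that vanishes at $0$, and $\Gamma(x)/x$ is a positive polynomial on $[0,1]$. So $\varphi$ extends to a positive Lipschitz function on $[0,1]$. Integrating $R'$ gives
$$\varphi(x)\Gamma(x)+m_1\int_x^1d(1-t)^{d-1}\varphi(t)\,dt=1.\tag{10}$$

**Theorem 5.** *There is a constant $A$, depending only on $d$ and the law of $(Y_1,\dots,Y_d)$, with the following property. For every $N\ge d$, and along every sequence of unit-mean job size distributions with $\omega(X)\to0$,*
$$\limsup|\lambda^*-N\kappa_d|\le A.$$

*Proof.* The idea is that, measured against the size of a typical load-carrying job, every gap between workloads is either negligible or huge. The servers thus form blocks. We show that only the lowest block can be large, and that (10) then makes the drift almost constant. The case $d=1$ is trivial, so let $d\ge2$. Take $\phi_n=\varphi(n/N)$ and put $\bar Y=\max_iY_i$.

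*Step 1: rescaling.* Let $\mathcal D\Phi(w)$ denote the drift of a function $\Phi$ under a job with $X=1$. If $\Phi$ is Lipschitz and positively homogeneous of degree one, its drift under a general job is $\mathbb E[\mathcal D\Phi(w/\hat X)]$. Here $\hat X$ has the size-biased law $x\,\mathbb P(X\in dx)$.

For a job with $X=1$, the increments of the order statistics are at most $\bar Y$. They depend continuously on the gaps $g_i=w_{i+1}-w_i$, and only through $\min\{g_i,\bar Y\}$. Hence $\mathcal DV$ extends continuously to the compact space $[0,\infty]^{N-1}$ of gap vectors.

For the $l$-th job size distribution, choose $t_l$ such that the average in (2) is within $1/l$ of its limit. Let $\nu_l$ be the law of the gap vector of $W(s)/\hat X$, where $s$ is uniform on $\{0,\dots,t_l-1\}$ and $s,\hat X,W$ are independent. Every subsequence has a further subsequence along which $\nu_l$ converges weakly, to $\nu$ say. Along it,
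$$f(N)/\lambda^*\to\int\mathcal DV\,d\nu.\tag{11}$$

Conditioning on $W(s)$ shows that $\nu_l(2^{-k}\le g_i\le2^k)\le2k\,\omega(X)\to0$ for every $k\ge1$. So $\nu$ is concentrated on $\{0,\infty\}^{N-1}$. At such a point, the infinite gaps divide the ranks into blocks.

*Step 2: $\nu$-almost surely, every block except the lowest has at most $d$ servers.* Fix $1\le n\le N-d-1$, and let
$$g=w_{(n+1)}-w_{(n)},\qquad h=w_{(n+d+1)}-w_{(n+1)}.$$
We must show that $\nu(g=\infty,h=0)=0$. Put
$$c_0=(\pi_n-\pi_{n+1})m_1>0,\qquad\epsilon=\frac{c_0}{2\mathbb E[\bar Y]},\qquad\Phi=\frac{g^2}{g+\epsilon h},$$
with $\Phi=0$ if $g=h=0$. In terms of $\xi=g/(g+\epsilon h)$,
$$\partial_g\Phi=\xi(2-\xi),\qquad\partial_h\Phi=-\epsilon\xi^2.$$
A job with $X=1$ changes each of $g$ and $h$ by at most $\bar Y$. So $\mathcal D\Phi$ is bounded, and dominated convergence applies in the following three cases.

* Suppose $g\to\infty$. When $g>\bar Y$, the order statistic $w_{(n)}$ rises by the full service time at server $n$ if $r=n$. The order statistic $w_{(n+1)}$ moves only if $r=n+1$, and then by at most the service time at server $n+1$. Thus $\mathcal Dg\le-c_0+o(1)$. During the jump $\xi$ changes by $o(1)$, so
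$$\mathcal D\Phi\le-c_0\xi+\epsilon\xi\,\mathbb E[\bar Y]+o(1)=-c_0\xi/2+o(1).$$
* Suppose $g\to0$ and $h\to\infty$. For $h>\bar Y$, the new value of $\Phi$ is at most $(g+\bar Y)^2/(\epsilon(h-\bar Y))$. So $\limsup\mathcal D\Phi\le0$.
* Suppose $g\to0$ and $h\to0$. At most $d$ servers move, so the new $w_{(n+1)}$ is at most the old $w_{(n+d+1)}$. The new value of $\Phi$ is therefore at most $g+h$, and again $\limsup\mathcal D\Phi\le0$.

So the upper semicontinuous envelope of $\mathcal D\Phi$ is nonpositive on $\{0,\infty\}^{N-1}$, and is at most $-c_0/2$ where $g=\infty$ and $h=0$. On the other hand,
$$\int\mathcal D\Phi\,d\nu_l=\mathbb E[\Phi(W(t_l))]/t_l\ge0.$$
The portmanteau theorem now gives $\nu(g=\infty,h=0)=0$.

*Step 3: the drift.* Consider a block configuration as in Step 2, with lowest block $[n]$, and put $x=n/N$. All error terms below are uniform over such configurations.

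If $K_n=k\ge1$, the $k$ selected servers move together to the top of the lowest block. The expected increment of $V$ is
$$m_k(\phi_n+\dots+\phi_{n-k+1})=G(k)\varphi(x)+O(1/N).$$

Outside an event of probability $O(1/N)$, no two elements of $I$ differ by less than $d$. If in addition $K_n=0$, then $r$ is the only selected server in its block, and the expected increment is $m_1\varphi(r/N)+O(1/N)$.

Finally, $I$ can be coupled with probability $1-O(1/N)$ to $\{\lceil NU_1\rceil,\dots,\lceil NU_d\rceil\}$, where the $U_i$ are independent and uniform on $[0,1]$. Hence $\mathcal DV$ equals the left side of (10) up to $O(1/N)$.

The limit in (11) is thus $1+O(1/N)$, while $f(N)=N\kappa_d+O(1)$. This proves the claim for all sufficiently large $N$. The remaining values of $N$ are covered by $\lambda^*\le N/m_d$. ∎

**Remark 2.** Suppose $G$ is nondecreasing, and let $K\sim\mathrm{Bin}(d,x)$. Then $\Gamma(x)\ge m_1\mathbb P(K\ge1)$, and hence $R(x)\ge\mathbb P(K\ge1)$. Both $G(k)$ and $1/m_k$ are nondecreasing, so Chebyshev's inequality gives
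$$\varphi(x)\ge\frac1{\mathbb E[G(K)\mid K\ge1]}\ge\frac{\mathbb E[1/m_K;\,K\ge1]}{\mathbb E[K]}.$$
Integration yields $\kappa_d\ge d^{-1}\sum_{j\le d}1/(jm_j)$. So the upper bound of Theorem 4, as a bound valid for all $N$ and $X$, is within a factor two of optimal for every IFR distribution.

### 6.1. Heavy tails are the best case for identical replicas

**Theorem 6.** *For identical replicas and fixed $d$,*
$$\sup_{N,\,X}\frac{\lambda^*\,\mathbb E[X]}N=\frac1d\int_0^1\exp\Big(u+\frac{u^2}2+\dots+\frac{u^{d-1}}{d-1}\Big)\,du.$$

*Proof.* With $\mathbb E[X]=1$ we have $\Gamma(x)=xd$, and the substitution $u=1-x$ shows that the right side is $\kappa_d$. By Theorem 5, it suffices to prove $\lambda^*\le N\kappa_d$ for all $N$ and $X$.

Apply Proposition 2 with $\phi_N=1$ and $\phi_n=(1+\eta_n)\phi_{n+1}$. Here $\delta(k)=1/k$, so (8) gives $\eta_n=(1-\pi_{n+1}/p)/n$. It follows that
$$(n+1)\phi_{n+1}-n\phi_n=\pi_{n+1}\phi_{n+1}/p.$$
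Summing, with $\pi_1=p$, gives $\mathbb E[\phi_r]=d$. Hence $\lambda^*\le f(N)/d$.

Expand the integrand as $\sum_ia_iu^i$. Then $a_i\ge0$, and differentiation gives
$$(i+1)a_{i+1}-ia_i=a_i-a_{i-d+1},$$
with $a_i=0$ for $i<0$. For $0\le b<N$, let $e_i(b)=\binom bi/\binom{N-1}i$ if $i<N$, and $e_i(b)=0$ otherwise. Direct computation shows that $e_{i+j}\le e_ie_j$ and that, for $i,b\ge1$,
$$(N-b)\big(e_i(b)-e_i(b-1)\big)=i\big(e_{i-1}(b-1)-e_i(b-1)\big).$$

Put $y(b)=\sum_ia_ie_i(b)$. With every $e_i$ evaluated at $b-1$,
$$(N-b)\big(y(b)-y(b-1)\big)=\sum_ia_i(e_i-e_{i+d-1})\ge(1-e_{d-1})\,y(b-1).$$
Since $e_{d-1}(b-1)=\pi_{N-b+1}/p$, this says $y(b)\ge(1+\eta_{N-b})\,y(b-1)$. As $y(0)=1$, induction gives $\phi_{N-b}\le y(b)$. Finally, $\sum_be_i(b)=N/(i+1)$ for $i<N$, so
$$f(N)\le N\sum_i\frac{a_i}{i+1}=Nd\,\kappa_d.\qquad∎$$

For $d=2$ the supremum is $(e-1)/2\approx0.859$. Every job size distribution achieves at least $3/4$ as $N\to\infty$.

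### 6.2. The limiting threshold is monotone in the number of replicas

For i.i.d. speed variations, $G$ is nondecreasing in the NBU case and nonincreasing in the NWU case [11, Section 2.1]. The next theorem therefore covers both classes.

**Theorem 7.** *If $G$ is nondecreasing on $\{1,\dots,d+1\}$, then $\kappa_{d+1}\le\kappa_d$. If $G$ is nonincreasing there, then $\kappa_{d+1}\ge\kappa_d$. The inequalities are strict unless $G$ is constant on this set.*

*Proof.* Let $G$ be nondecreasing. We compare the two systems at equal values of $y=\mathbb P(\mathrm{Bin}(d,x)\ge1)$. Put $x_d(y)=1-(1-y)^{1/d}$, and write $\Gamma_d,R_d,\varphi_d$ for the functions $\Gamma,R,\varphi$ evaluated at $x_d(y)$. Then
$$R_d(y)=\exp\Big(-m_1\int_y^1\frac{dv}{\Gamma_d(v)}\Big)$$
is a distribution function on $[0,1]$ with density $m_1\varphi_d$.

Fix $y\in(0,1)$, and let $K\sim\mathrm{Bin}(d,x_d(y))$ and $K'\sim\mathrm{Bin}(d+1,x_{d+1}(y))$. For $0\le k\le d$,
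$$\frac{\mathbb P(K'=k)}{\mathbb P(K=k)}=\frac{d+1}{d+1-k}\,z^k$$
for some $z>0$. This ratio is strictly log-convex in $k$ and equals one at $k=0$, and $K'$ has additional mass at $d+1$. The differences of the two mass functions on $k\ge1$ therefore change sign once, from negative to positive. So $\mathbb P(K'\ge k)>\mathbb P(K\ge k)$ for $2\le k\le d+1$, with equality for $k=1$. Hence $\Gamma_{d+1}\ge\Gamma_d$ and $R_{d+1}\ge R_d$, strictly on $(0,1)$ unless $G$ is constant.

Next, with $K''\sim\mathrm{Bin}(d-1,x)$,
$$\Gamma'(x)=d\,\mathbb E[G(K''+1)-G(K'')]\ge m_1d(1-x)^{d-1}.$$
So $\varphi_d$ is nonincreasing by (9). The functions $x_{d+1}\le x_d$ are also distribution functions on $[0,1]$, and $x_{d+1}'$ is strictly increasing. Two stochastic comparisons now give
$$m_1\kappa_{d+1}=\int x_{d+1}'\,dR_{d+1}\le\int x_{d+1}'\,dR_d=m_1\int\varphi_d\,dx_{d+1}\le m_1\int\varphi_d\,dx_d=m_1\kappa_d.$$
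The first inequality is strict unless $G$ is constant.

If $G$ is nonincreasing, then $R_{d+1}\le R_d$ and $\varphi_d$ is nondecreasing, so both inequalities reverse. ∎

## 7. Conclusion and suggestions for further research

For identical replicas, the stability threshold of redundancy-$d$ scheduling under FCFS equals a cover time up to a factor below $1.4$, whatever the system size and job size distribution. The factor tends to one as $d$ grows. The resulting $N\ln d/d$ law extends to service times with a positive floor. In the heavy-tailed many-server limit the threshold is explicit for arbitrary speed variations.

Three questions remain open.

1. We have not found the exact threshold for a given job size distribution at fixed $N$ and $d$.
2. Theorem 7 gives monotonicity in $d$ only in the heavy-tailed many-server limit and for uniform assignment. It does not settle the finite-system conjectures of [11].
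3. Theorem 6 identifies the most favorable job sizes for identical replicas in large systems. We expect deterministic sizes to be the least favorable, but have no proof.
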